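# Convex Model-Based Compressive Sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A signal in a union of $L$ subspaces of dimension $K$ is stably determined by $O(K+\log L)$ random measurements. Convex programs were known to attain this count only for special models, and for several natural models the standard relaxations need polynomially more. We prove that *every* union of subspaces has a convex regularizer that attains it, whatever the angles and overlaps between the subspaces. Up to lower-order terms, $2K+2\sqrt{K\ln L}+2\ln L$ Gaussian measurements give exact recovery, and a slightly smaller explicit quantity is the exact worst-case threshold over all convex regularizers. Recovery is robust to noise and model mismatch and needs no tuning. The result extends to curved models, including manifolds and simultaneously sparse and low-rank matrices. The main tool is a necessary and sufficient condition for an arbitrary set to admit a good convex regularizer. The general construction is an existence proof. For wavelet trees we also give a polynomial-time program that recovers all $K$-tree-sparse signals from one matrix with $O(K)$ rows.

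**Index Terms:** Compressive sensing, union of subspaces, convex relaxation, statistical dimension, model selection.

## I. Introduction

Compressive sensing (CS) rests on two facts. A $K$-sparse signal in $\mathbb R^N$ is stably determined by $O(K\log(N/K))$ random measurements, and a convex program, $\ell_1$ minimization, recovers it from that many.

The first fact holds for much richer models. For a union of $L$ subspaces of dimension $K$, the count is $O(K+\log L)$ [1], [2]. Baraniuk, Cevher, Duarte and Hegde [1] attained it with greedy algorithms that project onto the model. They left open the extension to convex relaxations, and to geometries such as polytopes and manifolds.

Whether the second fact is equally general has remained unclear. The atomic norm framework [3], [4] computes the number of measurements that a *given* regularizer needs, and the answer is often disappointing. Total variation needs order $\sqrt N$ measurements for some signals with a few jumps [5]. For $n\times n$ matrices of rank $\rho$ supported on a $k\times k$ block, combinations of the $\ell_1$ and nuclear norms need order $\min(k^2,\rho n)$, although there are only $O(\rho k)$ free parameters [6]. Such gaps could reflect a poor choice of regularizer, or they could be the price of convexity.

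In this paper we show that the choice of regularizer is to blame. Take any countable family of subspaces, with dimensions $K_i$ and code lengths $\ell_i$. There is a single convex function whose minimization recovers any given signal of the $i$th subspace from about $3(K_i+\ell_i)$ measurements. The function depends only on the model, and not on the measurement matrix, its size or the noise level. We determine the best possible constant and extend the result to unions of curved sets. In particular, one norm recovers sparse low-rank matrices from $O(\rho k+k\log(en/k))$ measurements.

Earlier results of this generality use nonconvex procedures. These include complexity penalties [7], [8], model projections [1], [9], message passing [10] and posterior sampling [11]. On the convex side, Rao, Recht and Nowak [12] stated a bound of the same form as ours for the atomic norm of a family of groups. It is valid for disjoint groups, but Section II-C shows that it cannot hold at every signal when groups overlap. Richard, Obozinski and Vert [13] obtained near-optimal bounds for sparse rank-one matrices with nearly flat factors. Traonmilin, Gribonval and Vaiter [14] study the best regularizer for a model and prove optimality results for the $\ell_1$ and nuclear norms. The convexity barrier of Celentano and Montanari [15] concerns constant factors and is consistent with our results.

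Our proof borrows three ideas. For a finite set of signals, semi-discrete optimal transport [16] gives a convex function whose subdifferentials have prescribed Gaussian measures. This is not enough for a continuum of signals, where almost all subdifferentials have measure zero. We replace it by a fixed-point argument of the kind used for equilibrium prices [17], together with a waist inequality in the spirit of Gromov [18].

Section II reviews convex recovery. Section III states the existence theorems, and Section IV derives recovery guarantees and matching lower bounds. Sections V and VI treat examples, and Section VII concludes. Proofs are in the appendices.

## II. Background on Convex Recovery

### A. Signal models

We observe $y=\Phi x+n$, where $\Phi$ is $M\times N$ with i.i.d. $\mathcal N(0,1/M)$ entries. Throughout, $\|\cdot\|$ is the Euclidean norm, $g$ is a standard Gaussian vector with law $\gamma$, and $P_T$ is the orthogonal projection onto $T$.

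**Definition 1.** A *coded model* is a finite or countable family of nonempty sets $\mathcal X_i\subset\mathbb R^N$ with *code lengths* $\ell_i$ satisfying $\sum_i e^{-\ell_i}\le1$.

A structured sparsity model [1] consists of $L$ coordinate subspaces, and we may take $\ell_i=\ln L$.

### B. Subdifferentials and measurement counts

A *regularizer* is a closed proper convex function $f:\mathbb R^N\to\mathbb R\cup\{\infty\}$. For a closed set $C$, put
$$\Delta(C)=\mathbb E\,\mathrm{dist}(g,C)^2,\qquad \Delta(\emptyset)=\infty .$$
About $\Delta(\partial f(x))$ measurements suffice to recover $x$ by minimizing $f$ [3], [4]. Our task is to make this quantity small at all points of the model at once.

### C. Failure of the atomic norm

The usual candidate for a union of subspaces is the norm whose atoms are the unit vectors of the model:
$$f(u)=\max\{\langle v,u\rangle:\ \|P_{\mathcal X_i}v\|\le1\text{ for all }i\}.$$
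Consider rooted subtrees with $K$ nodes, where $K$ is at least the number of levels, and let $x=e_1$ be the root coordinate. A subgradient at $x$ has $v_1=1$, so it vanishes on the rest of every subtree. Hence $\partial f(e_1)=\{e_1\}$. Minimizing $f$ subject to $\Phi u=\Phi e_1$ therefore fails almost surely for every $M<N$.

## III. Convex Regularizers for General Models

### A. Unions of subspaces

Define
$$\Lambda(K,\ell)=K+\inf_{0<\theta<1}\frac{2\ell-K\ln(1-\theta)}{\theta}.$$
Appendix B shows that
$$\Lambda(K,\ell)\le 2K+2\sqrt{K\ell}+2\ell\le3(K+\ell),\tag{1}$$
and proves our main result.

**Theorem 1.** *Consider a coded model in which $\mathcal X_i$ is an affine subspace of dimension $K_i$. There is a regularizer $f$ such that*
$$\Delta(\partial f(x))\le\Lambda(K_i,\ell_i)\qquad\text{for every } i \text{ and every } x\in\mathcal X_i .$$
*If the subspaces are linear and span $\mathbb R^N$, then $f$ can be chosen to be a seminorm.*

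Adding $\eta\|\cdot\|$ turns the seminorm into a norm and increases $\sqrt\Delta$ by at most $\eta$.

The bound involves neither $N$, nor the relative position of the subspaces, nor the position of $x$ within its subspace. Besides structured sparsity models, it covers the following cases.

- For $K$-term expansions in a dictionary of $p$ atoms, however coherent, take $\ell=K\ln(ep/K)$.
- For the $K$-dimensional faces of a polytope, take $\ell$ to be the logarithm of their number.
- For a ReLU network with $K$ inputs, depth $d$ and width $w\ge K$, take $\ell=Kd\ln(ew/K)$. This matches the nonconvex guarantee of [19].
- For any set covered by $L$ balls of radius $\eta$, use the centers. Then $\Lambda=2\ln L$, and Corollary 1 below gives error $O(\eta)$.

### B. Unions of curved sets

The next definition is a Gaussian form of decomposability [20]. It asks that a set, considered alone, have a good regularizer.

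**Definition 2.** A set $\mathcal X$ is *$(K,r)$-decomposable* if there are a function $c:\mathcal X\to\mathbb R$ and a closed set $G=-G$ with $\gamma(G)\ge1/2$ such that the following holds. For each $x\in\mathcal X$ there are a subspace $T$ with $\dim T\le K$ and a vector $e$ with $\|e\|\le r$ for which
$$\|P_Tv\|\le r,\qquad c(x')\ge c(x)+\langle e+P_{T^\perp}(v-v'),\,x'-x\rangle$$
for all $v,v'\in G$ and $x'\in\mathcal X$.

Regularizers of this kind can always be merged at an additive cost in code length (Appendix C).

**Theorem 2.** *Consider a coded model in which $\mathcal X_i$ is $(K_i,r_i)$-decomposable. There is a regularizer $f$ such that*
$$\Delta(\partial f(x))\le K_i+10r_i^2+10\ell_i+3\qquad\text{for every } i \text{ and every } x\in\mathcal X_i .$$
*If each $\mathcal X_i$ is closed under scalar multiplication and their union spans $\mathbb R^N$, then $f$ can be chosen to be a seminorm.*

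### C. A criterion for arbitrary sets

For a set $Y$, a function $\varphi:Y\to\mathbb R$ and a point $x\in Y$, define the *cell*
$$C_x(Y,\varphi)=\{v:\ \varphi(x')\ge\varphi(x)+\langle v,x'-x\rangle\text{ for all }x'\in Y\}.$$
It consists of the vectors $v$ for which $x$ maximizes $\langle v,\cdot\rangle-\varphi$ over $Y$. When $Y$ is finite, the cells cover $\mathbb R^N$ and any two of them meet inside a hyperplane.

**Theorem 3.** *Let $\mathcal X\subset\mathbb R^N$ be nonempty and let $W:\mathcal X\to[0,\infty)$. The following are equivalent.*

*(a) Some regularizer $f$ has $\Delta(\partial f(x))\le W(x)$ for all $x\in\mathcal X$.*

*(b) For every finite nonempty $Y\subset\mathcal X$ and every $\varphi:Y\to\mathbb R$, at least one $x\in Y$ has $\Delta(C_x(Y,\varphi))\le W(x)$.*

*Suppose also that $\mathcal X$ is closed under scalar multiplication and spans $\mathbb R^N$, and that $W(tx)=W(x)$ for $t\ne0$. Then $f$ in (a) can be taken to be a seminorm.*

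To make *all* cells of *some* function large, it therefore suffices to find *one* large cell of *each* function. The proof is in Appendix A.

## IV. Model-Based Convex Recovery

### A. Recovery of structured signals

We decode by solving
$$\hat x\in\arg\min_u\ \sqrt M\,\|y-\Phi u\|+f(u).\tag{2}$$
The analysis of such programs by Gaussian comparison is standard [3], [21]. Appendix D proves the form we need.

**Proposition 1.** *Let $f$ be a regularizer, let $U$ be a nonempty set, and put $w=\mathbb E\sup_{u\in U}\mathrm{dist}(g,\partial f(u))$. Let $t>0$ and $0<\epsilon<1$ satisfy $(1-\epsilon)\sqrt M\ge w+t+1$. With probability at least $1-e^{-t^2/2}$, for every $y$ the program (2) has a solution, and every solution satisfies*
$$\|\hat x-u\|\le(2/\epsilon)\,\|y-\Phi u\|\qquad\text{for all }u\in U.$$

**Corollary 1.** *Let $f$ be given by Theorem 1. Fix any $x\in\mathbb R^N$ and any $i$, and suppose that $(1-\epsilon)\sqrt M\ge\sqrt{\Lambda(K_i,\ell_i)}+t+1$. With probability at least $1-2e^{-t^2/2}$, for every noise vector $n$,*
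$$\|\hat x-x\|\le\epsilon^{-1}\big(5\,\mathrm{dist}(x,\mathcal X_i)+2\|n\|\big).$$

To see this, take $U=\{u\}$ with $u$ the point of $\mathcal X_i$ nearest to $x$. Gaussian concentration gives $\|\Phi(x-u)\|\le2\|x-u\|$ except with probability $e^{-t^2/2}$. The same argument applies to Theorem 2.

Noiseless signals in the model are thus recovered exactly. For the structured compressible signals of [1], whose approximation error is $O(K^{-s})$, the recovery error is $O(K^{-s}+\|n\|)$. No nested approximation property is needed.

Corollary 1 concerns one signal at a time. The same seminorm also gives uniform recovery at any fixed precision. For $L$ linear subspaces of dimension $K$, let $U$ consist of the nonnegative multiples of $\eta$-nets of their unit spheres. Concentration gives
$$w\le\sqrt{\Lambda(K,\ln L)}+\sqrt{2\ln L+2K\ln(3/\eta)}.$$
Combining Proposition 1 with the model-based restricted isometry property [2], we find that $M=O(K\ln(3/\eta)+\ln L)$ gives error $O(\|n\|+\eta\|x\|)$ for all $x$ in the model simultaneously.

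### B. Denoising

The same function solves the Gaussian model selection problem [7] with a convex penalty. The following uses a standard property of proximal maps (compare [22]) and is proved in Appendix D.

**Corollary 2.** *Let $f$ be given by Theorem 1. For $x\in\mathbb R^N$ and $\sigma>0$, let $\hat x$ minimize $\frac12\|x+\sigma g-u\|^2+\sigma f(u)$. Then*
$$\mathbb E\|\hat x-x\|^2\le\inf_i\big\{\mathrm{dist}(x,\mathcal X_i)^2+\sigma^2\Lambda(K_i,\ell_i)\big\}.$$

Unlike the selection of a best subspace, this estimator is a 1-Lipschitz function of the data.

### C. Optimality

Say that $f$ *fails at* $x$ if some $u\ne x$ has $\Phi u=\Phi x$ and $f(u)\le f(x)$. In that case no choice of data term or tuning parameter makes $x$ the unique solution.

**Theorem 4.** *Fix $\alpha,\epsilon>0$ and let $K\to\infty$ with $(\ln L)/K\to\alpha$. Consider $L$ mutually orthogonal $K$-dimensional subspaces of $\mathbb R^{KL}$, and let $M\le(1-\epsilon)\Lambda(K,\ln L)$. For every finite convex $f$ there is a signal in the model at which $f$ fails with probability tending to one.*

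Thus $\Lambda$ is the exact worst-case threshold for convex recovery. To leading order, no arrangement of subspaces is harder than the orthogonal one.

One might hope to replace the code length by the number of rows needed for a restricted isometry. This is impossible.

**Proposition 2.** *Let $\mathcal X=\{\sum_{j=1}^N\pm4^{-j}e_j\}$. With $M=O(\log N)$ rows, $\Phi$ preserves all squared distances in $\mathcal X$ within a factor $1\pm0.1$ with high probability. Yet if $M\le(1/2-\epsilon)N$, every convex function that is finite on $\mathcal X$ fails at some fixed point of $\mathcal X$ with probability tending to one.*

Both results are proved in Appendix E.

### D. Computational complexity

Theorems 1–3 rest on a fixed-point argument, and we do not claim that $f$ can be evaluated in polynomial time. This should not be expected for every model. Theorem 2 covers sparse rank-one matrices, whose optimal detection is hard under the planted clique hypothesis [23]. The next section gives a class of models for which an efficient regularizer is available.

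## V. Example: Wavelet Trees

Index the coordinates by the nodes of a binary tree. The number of rooted subtrees with $K$ nodes is at most the Catalan number $c_K$, and $\sum_{K\ge1}c_K4^{-K}=1$. We may therefore take $\ell=K\ln4$ for all $K$ at once. Choosing $\theta=0.82$ gives $\Lambda\le6.48K$.

One norm thus recovers any given $K$-tree-sparse signal from $6.48K+O(\sqrt K)$ measurements. For comparison, the guarantee for iterative tree projection in [24] requires $50K$.

At the cost of a larger constant, recovery can be made efficient and uniform. We use a norm introduced by Obozinski and Bach [25]. The proof is in Appendix F.

**Theorem 5.** *Let $F$ be a nondecreasing submodular function on subsets of $\{1,\dots,N\}$, with $F(\emptyset)=0$ and $\sum_{A\ne\emptyset}2^{|A|/2}e^{-F(A)}\le1$. Define*
$$f(u)=\max\{\langle v,u\rangle:\ \|v_A\|^2\le8F(A)\text{ for all }A\}.$$
*Then for every $H\ge0$,*
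$$\mathbb E\sup_{x:\,F(\mathrm{supp}\,x)\le H}\mathrm{dist}(g,\partial f(x))^2\le32H+12 .$$

For trees, let $F(A)$ be three times the size of the smallest rooted subtree containing $A$. This is a coverage function and so is submodular. The sum in the hypothesis is at most $\sum_{k\ge1}(4(1+\sqrt2)e^{-3})^k<1$.

By Proposition 1, one matrix with $O(K)$ rows recovers all $K$-tree-sparse signals with error $O(\|n\|)$. Separation over the dual ball of $f$ is a submodular minimization, so (2) can be solved to any prescribed accuracy in polynomial time.

## VI. Example: Sparse Low-Rank Matrices and Manifolds

Both results below follow from Theorem 2; see Appendix G.

### A. Simultaneously sparse and low-rank matrices

**Corollary 3.** *There is a norm $f$ on $n\times n$ matrices such that, for all $1\le\rho\le k\le n$, every matrix $x$ of rank at most $\rho$ supported on a $k\times k$ submatrix satisfies*
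$$\Delta(\partial f(x))=O\big(\rho k+k\ln(en/k)\big).$$

The two terms count the parameters and the supports. There is no condition on the singular values or the entry magnitudes. The gap found in [6] therefore comes from combining norms designed for separate structures.

### B. Manifolds

**Corollary 4.** *Let $\mathcal X\subset\mathbb R^N$ be a compact $C^2$ submanifold without boundary, of dimension $K\ge1$ and reach $\tau$. Suppose that $L$ balls of radius $\tau/\sqrt N$ centered on $\mathcal X$ cover it. Then some regularizer has $\Delta(\partial f(x))\le161K+10\ln L+3$ for all $x\in\mathcal X$.*

This count is linear in the dimension and logarithmic in the ambient dimension, volume and inverse reach, as in the embedding theorem of [26].

## VII. Conclusions

For every union of subspaces, convex recovery needs only a number of measurements proportional to dimension plus code length, and the worst-case constant is known exactly. The same principle holds for unions of decomposable sets. For these models, any barrier that keeps practical relaxations above this count must come from a restriction beyond convexity, such as efficient evaluation.

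Two questions remain open. The first is whether every union of subspaces has a regularizer giving *exact* recovery of *all* its signals from one matrix with $O(K+\log L)$ rows. We prove this for submodular code lengths, and in general at any fixed precision. The second is which models beyond the submodular ones have a near-optimal regularizer that can be evaluated efficiently.

## Appendix A: Proof of Theorem 3

We use two elementary facts.

**(F1)** A closed convex set $C$ with $\Delta(C)<\infty$ contains a point of norm at most $\sqrt{\Delta(C)}$. Indeed, if $\Pi$ is the projection onto $C$, then $\mathbb E\,\Pi g=\mathbb E(\Pi g-g)$ is such a point.

**(F2)** Suppose that $C$ contains every limit of points $v_j\in C_{n_j}$ with $n_j\to\infty$. Then $\Delta(C)\le\liminf\Delta(C_n)$. Indeed, $\mathrm{dist}(g,C)\le\liminf\mathrm{dist}(g,C_n)$ by compactness, and Fatou's lemma applies.

*(a) implies (b).* Choose $x\in Y$ minimizing $\varphi-f$. For $v\in\partial f(x)$ and $x'\in Y$,
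$$\varphi(x')-\varphi(x)\ge f(x')-f(x)\ge\langle v,x'-x\rangle .$$
So $C_x(Y,\varphi)\supset\partial f(x)$.

*(b) implies (a).* Call $\varphi$ *good on $Y$* if $\Delta(C_x(Y,\varphi))\le W(x)$ for all $x\in Y$.

*Step 1: finite sets.* Let $Y$ be finite. For a probability vector $p$ on $Y$, put
$$D_x(p)=\{v:\ p_xe^{\langle v,x\rangle}\ge p_{x'}e^{\langle v,x'\rangle}\text{ for all }x'\in Y\}.$$
This set is empty if $p_x=0$, and equals $C_x(\mathrm{supp}\,p,-\ln p)$ otherwise. Let
$$E_x=\{p:\Delta(D_x(p))\le W(x)\}.$$
Each $E_x$ is closed by (F2). By (b), every $p$ belongs to $E_x$ for some $x\in\mathrm{supp}\,p$. These are the hypotheses of the Knaster–Kuratowski–Mazurkiewicz lemma, which gives a point $p\in\bigcap_xE_x$. All its coordinates are positive, and $-\ln p$ is good on $Y$.

*Step 2: compactness.* Fix $x_0\in\mathcal X$ and put $b(x)=\max(W(x),W(x_0))^{1/2}\|x-x_0\|$. If $\varphi$ is good on $Y\ni x_0$, then (F1) gives $|\varphi(x)-\varphi(x_0)|\le b(x)$ on $Y$.

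For finite $Y\ni x_0$, consider the functions in the compact space $\prod_{x\in\mathcal X}[-b(x),b(x)]$ that are good on $Y$. This set is nonempty by Step 1 and closed by (F2). It shrinks as $Y$ grows, because cells do. Hence one function $\varphi$ is good on every finite $Y$.

For each $x$, the cell $C_x(\mathcal X,\varphi)$ is an intersection of closed half-spaces, and by the Lindelöf property countably many of them suffice. It is therefore the decreasing limit of cells for finite sets. By (F2), $\varphi$ is good on $\mathcal X$. Define
$$f(u)=\sup\{\varphi(x)+\langle v,u-x\rangle:\ x\in\mathcal X,\ v\in C_x(\mathcal X,\varphi)\}.$$
This is a closed convex function. It equals $\varphi$ on $\mathcal X$, and $\partial f(x)\supset C_x(\mathcal X,\varphi)$. This proves (a).

*Step 3: seminorms.* Under the additional hypotheses, the convex hull of $\mathcal X$ is $\mathbb R^N$, so $f$ is finite. As $t\downarrow0$, the functions $f_t(u)=(f(tu)-f(0))/t$ converge pointwise to a finite sublinear function $f_0$. Since $\partial f_t(x)=\partial f(tx)$, (F2) shows that $f_0$ satisfies (a).

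The seminorm $\frac12(f_0(u)+f_0(-u))$ has a subdifferential at $x$ containing $\frac12(\partial f_0(x)-\partial f_0(-x))$. The squared distance from $g$ to this set is at most
$$\tfrac12\mathrm{dist}(g,\partial f_0(x))^2+\tfrac12\mathrm{dist}(-g,\partial f_0(-x))^2 .$$
Taking expectations completes the proof. ∎

## Appendix B: Proof of Theorem 1

Talagrand's transport inequality [27] states that $W_2^2(\nu,\gamma)\le2\,\mathrm{KL}(\nu\|\gamma)$. Taking $\nu$ to be $\gamma$ conditioned on a closed set $B$ gives $\Delta(B)\le2\ln(1/\gamma(B))$ in every dimension.

**Lemma 1.** *Let $C$ be closed, let $T$ be a subspace, and let $a\in T$. Let $q(a)$ be the Gaussian measure in $T^\perp$ of the slice $\{b\in T^\perp:a+b\in C\}$. Then*
$$\Delta(C)\le\dim T+\|a\|^2+2\ln(1/q(a)).$$

*Proof.* Move $P_Tg$ to $a$, at expected squared cost $\dim T+\|a\|^2$. Then move $P_{T^\perp}g$ to the nearest point of the slice and apply Talagrand's inequality in $T^\perp$. ∎

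We verify condition (b) of Theorem 3 for $\mathcal X=\bigcup_i\mathcal X_i$ and
$$W(x)=\min\{\Lambda(K_i,\ell_i):x\in\mathcal X_i\}.$$
The minimum is attained, because $\Lambda\ge2\ell$ and only finitely many $\ell_i$ lie below any bound.

Fix a finite $Y$ and a function $\varphi$, and write $C_x=C_x(Y,\varphi)$. Assign each $x\in Y$ to an index attaining $W(x)$, and let $Y_i$ be the set of points assigned to $i$. The cells cover $\mathbb R^N$ and $\sum e^{-\ell_i}\le1$. So for some $i$,
$$\gamma(V)\ge e^{-\ell_i},\qquad V=\bigcup_{x\in Y_i}C_x .\tag{3}$$
Write $K=K_i$ and $\ell=\ell_i$, and let $T$ be the linear subspace parallel to $\mathcal X_i$. Put
$$\Theta=\min_{x\in Y_i}\Delta(C_x)-K,$$
which is finite by (3).

Suppose that $a\in T$ and $b,b'\in T^\perp$ satisfy $a+b\in C_x$ and $a+b'\in C_{x'}$ for distinct $x,x'\in Y_i$. Since $x-x'\in T$, the two cell inequalities give
$$\langle a,x-x'\rangle=\varphi(x)-\varphi(x').$$
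Hence, for $a$ outside finitely many hyperplanes of $T$, the *whole* slice of $V$ above $a$ belongs to a single cell.

Let $q(a)$ be the measure of that slice. Lemma 1 gives $q(a)\le e^{(\|a\|^2-\Theta)/2}$ for almost every $a$. Since $q\le1$, for every $0<\theta<1$,
$$e^{-\ell}\le\mathbb E\,q(P_Tg)\le\mathbb E\,q(P_Tg)^\theta\le e^{-\theta\Theta/2}(1-\theta)^{-K/2}.$$
Thus $K+\Theta\le\Lambda(K,\ell)$, which is condition (b). Theorem 3 now gives both assertions.

To prove (1) when $K,\ell>0$, put $\beta=\sqrt{\ell/K}$ and $z=1+2\beta+2\beta^2\le e^{2\beta}$. The choice $\theta=1-1/z$ gives $(2\ell+K\ln z)/\theta\le Kz$. The cases $\ell=0$ and $K=0$ follow by letting $\theta\to0$ and $\theta\to1$, respectively. ∎

## Appendix C: Proof of Theorem 2

Define $W$ from the bound of Theorem 2, and choose $i$ satisfying (3) as before. Drop the index $i$ from $K,r,\ell$, define $\Theta$ as before, and let $c,G$ be given by Definition 2.

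A slice can now meet many cells. We instead enlarge each cell and use the fact that the enlarged cells are still essentially disjoint.

Let $s=\sqrt{2\ell}$, and let $G_s$ be the closed $s$-neighborhood of $G$. Gaussian isoperimetry gives $\gamma(G_s)\ge1-e^{-\ell}/2$, so
$$\sum_{x\in Y_i}\gamma(C_x\cap G_s)\ge e^{-\ell}/2.\tag{4}$$
Let $D_x=C_x(Y_i,\varphi+c)$. Then $\sum_{x\in Y_i}\gamma(D_x)=1$.

Fix $x\in Y_i$, with its subspace $T$ and vector $e$. Adding the inequalities that define $C_x$ to those of Definition 2 gives
$$C_x+e+P_{T^\perp}(G-G)\subset D_x.\tag{5}$$
Put $Q=P_T(C_x\cap G_s)$ and $m_x=(2\pi)^{-\dim T/2}\,\mathrm{vol}_T(Q)$.

*Upper bound for $C_x$.* By Lemma 1, the slices of $C_x$ satisfy $q(a)e^{-\|a\|^2/2}\le e^{-\Theta/2}$. Integrating over $Q$ gives
$$\gamma(C_x\cap G_s)\le e^{-\Theta/2}m_x.\tag{6}$$

*Lower bound for $D_x$.* Let $a\in Q$. There is a point $v'+h\in C_x$ projecting to $a$, with $v'\in G$ and $\|h\|\le s$. Hence $\|a+P_Te\|\le2r+s$. By (5), the slice of $D_x$ above $a+P_Te$ contains
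$$P_{T^\perp}G+P_{T^\perp}(h+e).$$
A symmetric set $B$ satisfies $\gamma(B+z)\ge e^{-\|z\|^2/2}\gamma(B)$, and $P_{T^\perp}G$ has measure at least $1/2$. This slice therefore has measure at least $\frac12e^{-(r+s)^2/2}$. Integrating over $Q+P_Te$ gives
$$\gamma(D_x)\ge\tfrac12e^{-[(r+s)^2+(2r+s)^2]/2}\,m_x.\tag{7}$$

Combine (6) and (7), sum over $x\in Y_i$, and use (4):
$$\Theta\le(r+s)^2+(2r+s)^2+2\ell+2\ln4\le10r^2+10\ell+3 .$$
This is condition (b) of Theorem 3. ∎

## Appendix D: Proofs of Proposition 1 and Corollary 2

*Proposition 1.* Let $A=\sqrt M\Phi$, and define the positively homogeneous function
$$h(z)=\inf_{u\in U}\ \sup_{v\in\partial f(u)}\langle v,z\rangle .$$
For unit $z$ we have $\langle g,z\rangle-h(z)\le\sup_{u\in U}\mathrm{dist}(g,\partial f(u))$.

Gordon's comparison inequality [28] states that, for a finite set $Z$ of unit vectors on which $h$ is finite,
$$\mathbb E\min_{z\in Z}\{\|Az\|+h(z)\}\ge\mathbb E\|g_M\|-\mathbb E\max_{z\in Z}\{\langle g,z\rangle-h(z)\},$$
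where $g_M$ is standard Gaussian in $\mathbb R^M$. The right side is at least $\sqrt M-1-w$. Exhausting a countable dense subset of the graph of $h$ extends this bound to the infimum over the sphere.

That infimum is 1-Lipschitz in $A$. So, with probability at least $1-e^{-t^2/2}$,
$$\|Az\|+h(z)\ge\epsilon\sqrt M\,\|z\|\qquad\text{for all }z.$$
Suppose that $u\in U$ and that $u+z$ has objective value at most that of $u$. Then
$$h(z)\le f(u+z)-f(u)\le\sqrt M\big(\|y-\Phi u\|-\|y-\Phi(u+z)\|\big)\le2\sqrt M\|y-\Phi u\|-\|Az\| .$$
Hence $\|z\|\le(2/\epsilon)\|y-\Phi u\|$. This also shows that a nonempty sublevel set is compact, so a minimizer exists. ∎

*Corollary 2.* Let $u\in\mathcal X_i$ and $v\in\partial f(u)$. Since $x+\sigma g-\hat x\in\sigma\partial f(\hat x)$, monotonicity of the subdifferential gives
$$2\langle\hat x-x,\hat x-u\rangle\le2\sigma\langle g-v,\hat x-u\rangle\le\sigma^2\|g-v\|^2+\|\hat x-u\|^2 .$$
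The left side equals $\|\hat x-x\|^2+\|\hat x-u\|^2-\|u-x\|^2$. Choose $v$ nearest to $g$, take expectations, and minimize over $u$ and $i$. ∎

## Appendix E: Proofs of Theorem 4 and Proposition 2

We use the approximate kinematic formula [4, Secs. 6–7]. Let $D$ be a convex cone with nonempty interior and polar $D^\circ$, and put $d=\Delta(D^\circ)$. If $M\le d-\lambda$ with $\lambda>0$, then $\ker\Phi$ contains a nonzero point of $D$ with probability at least $1-4\exp(-\lambda^2/(8(d+\lambda)))$.

Suppose that $x$ maximizes $f$ on a compact set $Y$. Then $f\le f(x)$ on $\mathrm{conv}\,Y$. So $f$ fails at $x$ whenever $\ker\Phi$ contains a nonzero point of the cone $D$ generated by $\mathrm{conv}\,Y-x$.

*Theorem 4.* Let $Y$ be the union of the unit spheres of the subspaces, and suppose that $x$ lies in the first. Write $g_j$ for the blocks of $g$. Then
$$\mathrm{dist}(g,D^\circ)^2=\min_{\mu\ge0}\Big\{\|g_1-\mu x\|^2+\sum_{j\ge2}(\|g_j\|-\mu)_+^2\Big\}.$$
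Let $R=\Lambda(K,\ln L)-K$. Optimizing over $\theta$ shows that $R>K$ solves
$$R-K-K\ln(R/K)=2\ln L .$$
Fix a small $\eta>0$. By Cramér's theorem for $\chi^2_K$, the number of indices $j$ with $\|g_j\|\ge(1-\eta)\sqrt R$ tends to infinity in probability.

If $\mu\le(1-2\eta)\sqrt R$, each such index contributes at least $\eta^2R$, so the sum exceeds $K+R$ with probability tending to one. For all larger $\mu$, the first term is at least $K+(1-2\eta)^2R-o_P(K)$. Since $\eta$ is arbitrary, $d\ge(1-o(1))\Lambda(K,\ln L)$. The kinematic formula finishes the proof. ∎

*Proposition 2.* Take $Y=\mathcal X$. Its convex hull is a box, so $D$ is an orthant and $d=N/2$. This proves the second assertion.

Every difference $z$ of two points of $\mathcal X$ has $\|z\|_1\le\frac43\|z\|$. With $M=O(\log N)$, all entries of $\Phi^T\Phi-I$ are at most $0.05$ in magnitude with high probability. Then $|\|\Phi z\|^2-\|z\|^2|\le0.05\|z\|_1^2\le0.1\|z\|^2$. ∎

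## Appendix F: Proof of Theorem 5

Put $Z=\max_A(\|g_A\|^2-4F(A))$. Since $\mathbb Ee^{\|g_A\|^2/4}=2^{|A|/2}$, we have $\mathbb Ee^{Z/4}\le2$, and so $\mathbb EZ\le3$.

Let $S=\mathrm{supp}\,x$. Choose $v$ attaining $f(x)$ and supported on $S$. Let $B\supset S$ maximize $\|g_B\|^2-8F(B)$, and put $v'=v+g_{B^c}$. For every $A$, the maximality of $B$ and submodularity give
$$\|v'_A\|^2=\|v_{A\cap B}\|^2+\|g_{A\setminus B}\|^2\le8F(A\cap B)+8\big(F(A\cup B)-F(B)\big)\le8F(A).$$
Also $\langle v',x\rangle=f(x)$. Hence $v'\in\partial f(x)$.

Comparing $B$ with $S$ gives $8F(B)\le\|g_B\|^2+8F(S)$. Together with $\|g_B\|^2\le4F(B)+Z$, this yields $\|g_B\|^2\le8F(S)+2Z$. Therefore
$$\|g-v'\|^2\le2\|g_B\|^2+2\|v\|^2\le32F(S)+4Z .$$
Take the supremum over $x$ and then the expectation. ∎

## Appendix G: Proofs of Corollaries 3 and 4

*Corollary 3.* A piece consists of the matrices of rank at most $\rho$ supported on $I\times J$, where $|I|=|J|=k$. Give it the code length $2k\ln(en/k)+(k+\rho)\ln2$. These lengths satisfy Definition 1.

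Take $c=8\sqrt k\,\|\cdot\|_*$, a multiple of the nuclear norm, and $G=\{v:\|v_{I\times J}\|_{\rm op}\le4\sqrt k\}$. Since $\mathbb E\|g_{I\times J}\|_{\rm op}\le2\sqrt k$, Markov's inequality gives $\gamma(G)\ge1/2$.

Let $x=U\Sigma V^T$ be a reduced singular value decomposition. Let $T$ consist of the matrices $UA^T+BV^T$ supported on $I\times J$, and let $e=8\sqrt k\,UV^T$. Then $\dim T\le2\rho k$ and $\|e\|^2\le64\rho k$. Also $\|P_Tv\|^2\le32\rho k$ for $v\in G$.

For $v,v'\in G$, the $I\times J$ block of $P_{T^\perp}(v-v')$ has operator norm at most $8\sqrt k$. Its column and row spaces are orthogonal to $U$ and $V$. Adding $e$ to this block therefore gives a subgradient of $c$ at $x$. Entries outside the block are orthogonal to $x'-x$.

The piece is thus $(2\rho k,8\sqrt{\rho k})$-decomposable. Apply Theorem 2 and add $\|\cdot\|$ to the resulting seminorm. ∎

*Corollary 4.* Let $T_x$ be the tangent space at $x$. We use two properties of reach [29], [30]:
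$$\|P_{T_x^\perp}(x'-x)\|\le\frac{\|x'-x\|^2}{2\tau},\qquad\|P_{T_x}-P_{T_{x'}}\|_{\rm op}\le\frac{\|x-x'\|}{\tau}.$$
Let $\mathcal X_i$ be the part of $\mathcal X$ in the ball centered at $x_i$, with $\ell_i=\ln L$. Take
$$c(u)=\frac{2\sqrt N}{\tau}\|u-x_i\|^2,\qquad G=\{v:\|v\|\le2\sqrt N,\ \|P_{T_{x_i}}v\|\le2\sqrt K\}.$$
Markov's inequality gives $\gamma(G)\ge1/2$.

For $x\in\mathcal X_i$, let $T=T_x$ and $e=\nabla c(x)$. Then $\|e\|\le4$, and $\|P_Tv\|\le2\sqrt K+2$ on $G$. For $v,v'\in G$,
$$\langle P_{T^\perp}(v-v'),x'-x\rangle\le\frac{2\sqrt N}{\tau}\|x'-x\|^2=c(x')-c(x)-\langle e,x'-x\rangle .$$
So $\mathcal X_i$ is $(K,4\sqrt K)$-decomposable, and Theorem 2 applies. ∎

## References

[1] R. Baraniuk, V. Cevher, M. Duarte, and C. Hegde, "Model-based compressive sensing," *IEEE Trans. Inf. Theory*, 2010.

[2] T. Blumensath and M. Davies, "Sampling theorems for signals from the union of finite-dimensional linear subspaces," *IEEE Trans. Inf. Theory*, 2009.

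[3] V. Chandrasekaran, B. Recht, P. Parrilo, and A. Willsky, "The convex geometry of linear inverse problems," *Found. Comput. Math.*, 2012.

[4] D. Amelunxen, M. Lotz, M. McCoy, and J. Tropp, "Living on the edge: Phase transitions in convex programs with random data," *Inf. Inference*, 2014.

[5] J.-F. Cai and W. Xu, "Guarantees of total variation minimization for signal recovery," *Inf. Inference*, 2015.

[6] S. Oymak, A. Jalali, M. Fazel, Y. Eldar, and B. Hassibi, "Simultaneously structured models with application to sparse and low-rank matrices," *IEEE Trans. Inf. Theory*, 2015.

[7] L. Birgé and P. Massart, "Gaussian model selection," *J. Eur. Math. Soc.*, 2001.

[8] J. Huang, T. Zhang, and D. Metaxas, "Learning with structured sparsity," *J. Mach. Learn. Res.*, 2011.

[9] C. Hegde, P. Indyk, and L. Schmidt, "Approximation algorithms for model-based compressive sensing," arXiv:1406.1579.

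[10] D. Donoho, I. Johnstone, and A. Montanari, "Accurate prediction of phase transitions in compressed sensing via a connection to minimax denoising," arXiv:1111.1041.

[11] A. Jalal, S. Karmalkar, A. Dimakis, and E. Price, "Instance-optimal compressed sensing via posterior sampling," arXiv:2106.11438.

[12] N. Rao, B. Recht, and R. Nowak, "Universal measurement bounds for structured sparse signal recovery," *AISTATS*, 2012.

[13] E. Richard, G. Obozinski, and J.-P. Vert, "Tight convex relaxations for sparse matrix factorization," *NIPS*, 2014.

[14] Y. Traonmilin, R. Gribonval, and S. Vaiter, "A theory of optimal convex regularization for low-dimensional recovery," *Inf. Inference*, 2024.

[15] M. Celentano and A. Montanari, "Fundamental barriers to high-dimensional regression with convex penalties," *Ann. Statist.*, 2022.

[16] F. Aurenhammer, F. Hoffmann, and B. Aronov, "Minkowski-type theorems and least-squares clustering," *Algorithmica*, 1998.

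[17] D. Gale, "Equilibrium in a discrete exchange economy with money," *Int. J. Game Theory*, 1984.

[18] M. Gromov, "Isoperimetry of waists and concentration of maps," *Geom. Funct. Anal.*, 2003.

[19] A. Bora, A. Jalal, E. Price, and A. Dimakis, "Compressed sensing using generative models," *ICML*, 2017.

[20] S. Negahban, P. Ravikumar, M. Wainwright, and B. Yu, "A unified framework for high-dimensional analysis of M-estimators with decomposable regularizers," *Statist. Sci.*, 2012.

[21] S. Oymak, C. Thrampoulidis, and B. Hassibi, "The squared-error of generalized LASSO: A precise analysis," *Allerton Conf.*, 2013.

[22] S. Oymak and B. Hassibi, "Sharp MSE bounds for proximal denoising," *Found. Comput. Math.*, 2016.

[23] Z. Ma and Y. Wu, "Computational barriers in minimax submatrix detection," *Ann. Statist.*, 2015.

[24] C. Cartis and A. Thompson, "Quantitative recovery conditions for tree-based compressed sensing," arXiv:1609.02071.

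[25] G. Obozinski and F. Bach, "Convex relaxation for combinatorial penalties," arXiv:1205.1240.

[26] R. Baraniuk and M. Wakin, "Random projections of smooth manifolds," *Found. Comput. Math.*, 2009.

[27] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, 1996.

[28] Y. Gordon, "Some inequalities for Gaussian processes and applications," *Israel J. Math.*, 1985.

[29] H. Federer, "Curvature measures," *Trans. Amer. Math. Soc.*, 1959.

[30] J.-D. Boissonnat, A. Lieutier, and M. Wintraecken, "The reach, metric distortion, geodesic convexity and the variation of tangent spaces," *J. Appl. Comput. Topol.*, 2019.
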